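\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{notation}[lem]{Notation}
\newtheorem{rem}[lem]{Remark}
\newtheorem{eg}[lem]{Example}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\coideal}{U_q'}
\newcommand{\inv}{^{-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Se}{\operatorname{Se}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\GT}{\operatorname{GT}}
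\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\verma}{\mathbb{M}}
\newcommand{\irr}{\mathbb{L}}

\title[Characters for quantum symmetric pairs of type AIII]{Characters and weight modules for quantum symmetric pair subalgebras of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characters of all irreducible highest weight modules for the quantum symmetric pair subalgebras attached to $(\gl_{m+n},\gl_m\times\gl_n)$, for all $m\geq n\geq1$ and with no genericity condition on the highest weight. We realise these algebras by difference operators and deduce that their Gelfand--Tsetlin modules are, up to signs, those of a finite $W$-algebra. Applications include a Kazhdan--Lusztig formula for Verma modules, a positive diagrammatic character formula for every finite dimensional irreducible module, the classification of the finite dimensional irreducible weight modules, and answers to two conjectures of Stroppel and Wang.
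\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The finite dimensional representation theory of a complex reductive Lie algebra rests on two results: irreducible modules are labelled by dominant weights, and their characters are given by Weyl's formula. For quantum symmetric pair subalgebras of type AIII the first result has recently been established. Our goal is to supply the second, together with its extension to all highest weight modules.

Letzter \cite{Let99} attached to each symmetric pair a coideal subalgebra of a quantum group, see also \cite{Kol14}. We write $\coideal$ for the one attached to $(\gl_{m+n},\gl_m\times\gl_n)$. Its irreducible modules were studied in \cite{AKR17} for $(m,n)=(2,1)$, and in \cite{Wat21} for classical weight modules with $m-n\leq1$. For $m=n=2$, Stroppel and Wang \cite{SW26} defined Verma modules and divided them into \emph{good} and \emph{exceptional} ones. Their main theorem determines which good Verma modules have a finite dimensional irreducible quotient and gives a weight basis of this quotient. For the exceptional ones they formulated two conjectures. Verma modules for $m-n\leq 1$ were then constructed in \cite{Wan26}.

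The closest earlier work is that of Hoshino and Watanabe \cite{HW26}, who classify the finite dimensional irreducible modules for all $m,n$ by highest weights. For their \emph{separating} parameters these modules have the classical dimensions. For the remaining parameters they are obtained as heads of possibly reducible modules of classical dimension. To our knowledge neither their dimensions nor the composition multiplicities of Verma modules have been determined in general rank.

Our starting point is that the classical algebra which controls $\coideal$ is not $U(\gl_m\times\gl_n)$, but a subalgebra of it: the finite $W$-algebra $W$ of a nilpotent matrix of Jordan type $(2^n,1^{m-n})$. In Theorem~\ref{realisation} we realise $\coideal$ by $q$-difference operators. This provides a large commutative subalgebra $\Gamma\subset\coideal$, and \emph{weights} always refer to $\Gamma$. Modules on which $\Gamma$ acts locally finitely, for instance all finite dimensional modules, are called \emph{Gelfand--Tsetlin modules}. Highest weights are encoded by tableaux $A$ with two columns, of heights $m$ and $n$, and by $m$ signs.

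\begin{thmintro}[Theorems \ref{equivalence} and \ref{KL}]
Let $m\geq n\geq1$, and let $q\in\C^*$ not be a root of unity.
\begin{enumerate}
\item The category of Gelfand--Tsetlin modules for $\coideal$ is a direct sum of $2^m$ copies of the category of Gelfand--Tsetlin modules for $W$. The equivalences preserve dimensions, weight multiplicities and Verma modules.
\item The composition multiplicities of all Verma modules for $\coideal$ are given by
\[
[\verma(A):\irr(B)]=[M_{\gl}(\rho(A)):L_{\gl}(\rho(B))].
\]
Here $\rho$ is the row reading, and the right hand side is a multiplicity in category $\mathcal O$ for $\gl_{m+n}$. It is thus computed by a Kazhdan--Lusztig polynomial.
\end{enumerate}
\end{thmintro}

For finite dimensional irreducible modules the answer is elementary. The \emph{good} ones have a weight basis indexed by pairs of Gelfand--Tsetlin patterns. The others are labelled, up to signs, by cup diagrams $c$ with $n$ cups and $m-n$ rays. To a weight $\chi$ we attach a planar tangle, which consists of a cup diagram $c(\chi)$ and $o(\chi)$ circles.

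\begin{thmintro}[Theorems \ref{characters} and \ref{weightmodules}]
Let $c$ be a cup diagram.
\begin{enumerate}
\item The multiplicity of $\chi$ in $\irr(c)$ is $2^{o(\chi)}$ if $c(\chi)=c$, and zero otherwise.
\item The module $\irr(c)$ has a weight basis if and only if no two cups of $c$ are separated by an empty vertex or by a nondegenerate cup.
\end{enumerate}
\end{thmintro}

In Theorem~\ref{ranktwo} we return to $m=n=2$. The first conjecture of \cite{SW26} holds. The character formula in the second one needs a correction, and we prove the corrected version.

The representation theory of $W$ is due to Brundan and Kleshchev \cite{BK08} and to Losev \cite{Los12}. We state what we use in Section~\ref{S:classical}. Our difference operators are of the kind used for shifted quantum affine algebras in \cite{FT19}, and proving injectivity by a growth estimate follows \cite{FO10}. The completions in Section~\ref{S:Verma} go back to \cite{DFO94}. That rational and trigonometric algebras have matching representations is familiar from \cite{GTL16}, \cite{KTWWY19} and \cite{VV25}. Superimposing two patterns is modelled on Temperley--Lieb immanants \cite{RS05}. For $m=n$ the algebra $W$ is a quotient of a Yangian, whose irreducible finite dimensional weight modules were classified in \cite{NT98}. We do not treat other Satake types, and we make no claim about the compatibility of our equivalences with tensor products.

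\section{Preliminaries on quantum symmetric pairs}

\begin{notation}
The ground field is $\C$, and $q\in\C^*$ is not a root of unity. Since the algebraic closure of $\C(q)$ is isomorphic to $\C$, this covers an indeterminate $q$ after extension of scalars. Let $[\mu;r]=(q^r\mu-q^{-r}\mu\inv)/(q-q\inv)$ and $[r]=[1;r]$. Set
\[
[x,y]_p=xy-pyx,\qquad \Se(x,y)=x^2y-[2]xyx+yx^2 .
\]
For a sequence $x_i,\dots,x_j$ let $x^\pm_{[i,j]}=[x_i,x^\pm_{[i+1,j]}]_{q^{\pm1}}$, with $x^\pm_{[j,j]}=x_j$. The \emph{Serre relations} for a sequence are $\Se(x_i,x_{i\pm1})=0$ and $[x_i,x_j]=0$ for $|i-j|>1$. We write $x\doteq y$ if $x\in\C^*y$, and $x\doteq y+z$ if $x\in\C^*y+\C^*z$.

We fix $m\geq n\geq1$ and put $k=m-n$ and $N=m+n$.
\end{notation}

\subsection{The coideal subalgebra}
Label the generators of $U_q(\gl_N)$ as $D_j^{\pm1}$ for $-n<j\leq m$ and $E_i,F_i$ for $-n<i<m$, with $K_i=D_iD_{i+1}\inv$. The Satake diagram has black nodes $1,\dots,k-1$ and involution $i\mapsto k-i$. Let $T_\bullet$ be Lusztig's automorphism for the longest element attached to the black nodes, with the convention $T_i(E_{i\pm1})=[E_i,E_{i\pm1}]_{q\inv}$.

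\begin{definition}
The algebra $\coideal\subset U_q(\gl_N)$ is generated by $E_i$ and $B_i=F_i$ for black $i$, by
\[
B_i=F_i+c_iT_\bullet(E_{k-i})K_i\inv+s_iK_i\inv\quad\text{for white }i,
\]
and by $\hat D_j^{\pm1}$, where $\hat D_j=D_j$ for $1\leq j\leq k$ and $\hat D_j=D_jD_{k+1-j}$ for $k<j\leq m$. Here $c_i\in\C^*$ with $c_i=c_{k-i}$ for $i\neq0,k$, and $s_i=0$ unless $i=k=0$.
\end{definition}

Put $\hat K_j=\hat D_j\hat D_{j+1}\inv$, and $\Omega=\hat D_1\hat K_k$ if $k\geq1$. By \cite{Let03} and \cite[\S7]{Kol14}, the following relations are defining, for certain $\alpha_j,\beta_j\in\C^*$. They are listed for our ground field in \cite[\S2.3]{HW26}.

The $\hat D_j$ commute, and they conjugate $E_i$ and $B_i$ by the same scalars as $E_i$ and $F_i$. We have $[E_j,B_i]=0$ for $i\neq j$. The $E_i$ satisfy the Serre relations. So do the $B_i$, except where a relation is replaced by one of the following:
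\begin{align}
[E_j,B_j]&=\alpha_j\hat K_j+\beta_j\hat K_j\inv &&(1\leq j<k),\label{R1}\\
[B_{k-j},B_j]&=\alpha_j\hat K_j+\beta_j\hat K_j\inv &&(k<j<m),\label{R2}\\
\Se(B_0,B_{\pm1})&=\alpha_0B_{\pm1}&&(k=0),\label{R3}\\
\Se(B_1,B_0)&=(\alpha_1\Omega+\beta_1\Omega\inv)B_1&&(k=1),\label{R4}\\
\Se(B_0,B_1)&=(q^{-3}\alpha_1\Omega+q^3\beta_1\Omega\inv)B_0&&(k=1),\label{R5}\\
[B_0,B_k]&=\alpha_kE^-_{[1,k-1]}\Omega+\beta_kE^+_{[1,k-1]}\Omega\inv&&(k\geq2).\label{R6}
\end{align}

\begin{lem}\label{constants}
Any two choices of nonzero constants $\alpha_j,\beta_j$ are related by a rescaling of the generators. The algebra $\coideal$ is a domain of Gelfand--Kirillov dimension at most $m^2+n^2$.
\end{lem}
\begin{proof}
Let $1\leq j<m$. Rescale $\hat D_{j+1}$ by $\nu$. Rescale $E_j$, $B_0$ or $B_{k-j}$ by $\lambda$, according to whether $j<k$, $j=k$ or $j>k$. This multiplies $(\alpha_j,\beta_j)$ by $(\lambda\nu,\lambda\nu\inv)$ and fixes the constants of smaller index. We can thus adjust the pairs successively. For $k=0$ we adjust $\alpha_0$ by rescaling $B_0$.

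As a subalgebra of $U_q(\gl_N)$, the algebra $\coideal$ is a domain. Filter it by $\deg\hat D_j^{\pm1}=\deg E_i=1$ and $\deg B_i=k+3$. The right hand sides of \eqref{R1}--\eqref{R6} have smaller degree than the left hand sides. So the associated graded algebra is spanned by products of a PBW monomial of $U_q^-(\gl_N)$ in the $B_i$, a PBW monomial of $U_q^+(\gl_k)$, and a Laurent monomial in the $\hat D_j$. Their number grows with exponent $\binom N2+\binom k2+m=m^2+n^2$.
\end{proof}

\subsection{Difference operators}
We treat two cases in parallel. In the \emph{additive} case $C=\C$ and $\sigma(z)=z+1$. In the \emph{multiplicative} case $C=\C^*$ and $\sigma(z)=q^2z$.

Let $p_j=1$ for $1\leq j\leq k$, let $p_j=2$ for $k<j\leq m$, and put $a_j=p_1+\dots+p_j$. Let $\Lambda$ be the ring of regular functions on $\Xi=C^{a_1}\times\dots\times C^{a_m}$, with coordinates $w_{j,r}$ and fraction field $\F$. We call $w_{j,1},\dots,w_{j,a_j}$ the $j$th \emph{row}. The group $G=\prod_jS_{a_j}$ permutes each row, and we set
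\[
\Gamma=\Lambda^G,\qquad \Pi_j(z)=\prod_r(z-w_{j,r}),\qquad \Pi_0(z)=1.
\]
Let $\cD$ be the skew Laurent polynomial ring over $\F$ in commuting shifts $\tau_{j,r}$, $j<m$. Here $w_{j,r}\tau_{j,r}=\tau_{j,r}\sigma(w_{j,r})$, and $\tau_{j,r}$ commutes with the other coordinates. Put
\[
X_{j,r}=\tau_{j,r}\frac{\Pi_{j+1}(w_{j,r})}{\prod_{s\neq r}(w_{j,r}-w_{j,s})},\qquad
Y_{j,r}=\tau_{j,r}\inv\frac{\Pi_{j-1}(w_{j,r})}{\prod_{s\neq r}(w_{j,r}-w_{j,s})}.
\]

\begin{definition}
Let $\cA\subset\cD$ be generated by $\Gamma$, the \emph{raising operators} $\sum_rX_{j,r}g(w_{j,r})$ and the \emph{lowering operators} $\sum_rY_{j,r}g(w_{j,r})$, for $j<m$ and $g$ regular on $C$. We write $\cA_+$ in the additive and $\cA_\times$ in the multiplicative case.
\end{definition}

\begin{definition}
A \emph{weight} is a $G$-orbit in $\Xi$, that is a sequence $\chi=(\chi_1,\dots,\chi_m)$ of multisets with $|\chi_j|=a_j$. Let $\mathfrak m_\chi\subset\Gamma$ be its maximal ideal. For an $\cA$-module $M$, let $M_\chi$ consist of the vectors killed by a power of $\mathfrak m_\chi$. Its dimension is the \emph{multiplicity} of $\chi$. We call $M$ a \emph{Gelfand--Tsetlin module} if $M=\bigoplus_\chi M_\chi$, and denote the category of these by $\GT(\cA)$.

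A \emph{weight vector} is an eigenvector for $\Gamma$, and a \emph{weight module} is a module spanned by weight vectors. A \emph{maximal vector} is a weight vector killed by all raising operators.
\end{definition}

Every finite subset of $\cD$ lies in a subspace
\begin{equation}\label{Q}
\mathcal Q=\bigoplus_{\mu}\tau^\mu h\inv\Lambda,\qquad 0\neq h\in\Lambda,
\end{equation}
with finitely many monomials $\tau^\mu$ in the shifts. This is a $\Gamma$-bimodule, finitely generated on the right. Hence a module generated by a weight vector is a Gelfand--Tsetlin module.

\section{The classical counterpart: finite \texorpdfstring{$W$}{W}-algebras}\label{S:classical}
In this section we are in the additive case and collect known results. Let $W$ be the finite $W$-algebra of \cite{BK08} for the left-justified diagram with row lengths $p_1\leq\dots\leq p_m$.

\begin{thm}[Futorny--Molev--Ovsienko]\label{FMO}
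There is an isomorphism $W\cong\cA_+$. It identifies the Gelfand--Tsetlin subalgebra with $\Gamma$, and the highest weight vectors of \cite{BK08} with maximal vectors.
\end{thm}
This is the embedding of \cite[\S3]{FMO10}, see also \cite{Har20}. The three families of generating polynomials of $W$ are sent, up to signs, to
\[
\prod_r(u+w_{j,r}),\qquad \sum_rX_{j,r}\prod_{s\neq r}(u+w_{j,s}),\qquad \sum_rY_{j,r}\prod_{s\neq r}(u+w_{j,s}).
\]
The coefficients of the last two span the same right $\Gamma$-modules as the raising and the lowering operators. We identify $W=\cA_+$.

\subsection{Verma modules}
A \emph{tableau} is a sequence $A=(A_1,\dots,A_m)$ of multisets in $\C$ with $|A_j|=p_j$. Its weight $\chi_A$ has $j$th row $A_1\sqcup\dots\sqcup A_j$. The \emph{row reading} $\rho(A)\in\C^N$ lists $A_1,\dots,A_m$, where a row with two entries is ordered as $(x,y)$ with $x-y\notin\Z_{>0}$. For $\lambda\in\C^N$ let $M_{\gl}(\lambda)$ and $L_{\gl}(\lambda)$ be the Verma module and the irreducible module for $\gl_N$ of highest weight $(\lambda_i+i-1)_i$.

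A \emph{pair of columns} $(S,T)$ consists of sets $S=\{s_1>\dots>s_m\}$ and $T=\{t_{k+1}>\dots>t_m\}$, each contained in a single coset of $\Z$. It is \emph{good} if the two cosets differ. Its tableau $A(S,T)$ has rows $\{s_j\}$ for $j\leq k$ and $\{s_j,t_j\}$ for $j>k$. Tableaux of this form are called \emph{dominant}.

\begin{thm}[Brundan--Kleshchev, Losev]\label{Wverma}\leavevmode
\begin{enumerate}
\item Every maximal vector in a $W$-module has weight $\chi_A$ for some tableau $A$. The universal module $M(A)$ generated by such a vector is nonzero, has finite length and has a unique irreducible quotient $L(A)$.
\item The finite dimensional irreducible $W$-modules are the $L(A)$ with $A$ dominant.
\item We have $[M(A):L(B)]=[M_{\gl}(\rho(A)):L_{\gl}(\rho(B))]$.
\end{enumerate}
\end{thm}
For (1) and (2) see \cite[Ch.~6 and Thm.~C]{BK08}. Part (3) combines Losev's equivalence \cite{Los12} with the multiplicities of Whittaker modules from \cite{MS97} and \cite[Thm.~6.2]{Bac97}, as explained in \cite[\S5]{BGK08}. For integral tableaux it is \cite[Conj.~7.17]{BK08}.

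\subsection{Standard modules and cup diagrams}
Restricting a finite dimensional irreducible module along the Miura transform $W\to U(\gl_m)\otimes U(\gl_n)$ gives the \emph{standard module} $V(S,T)$. It contains a maximal vector of weight $\chi_{A(S,T)}$. Its character is the product of the Gelfand--Tsetlin characters of the two factors \cite[Ch.~5 and~7]{BK08}. Explicitly,
\begin{equation}\label{standardchar}
\dim V(S,T)_\chi=\#\{(P,Q)\mid \chi_j=P_j\sqcup Q_j\text{ for all }j\}.
\end{equation}
Here $P$ and $Q$ run through the \emph{Gelfand--Tsetlin patterns} with $P_m=S$ and $Q_m=T$. That is, $|P_j|=j$ and $|Q_j|=\max(j-k,0)$, each pattern lies in one coset of $\Z$, and consecutive rows interlace as $y_1\geq y_1'>y_2\geq y_2'>\cdots$, where the $y_i'$ form the shorter row.

\begin{definition}
A \emph{cup diagram} $c$ on a coset of $\Z$ consists of $n$ cups $(y,y')$ with ends $y\leq y'$, and $k$ rays with one end each. Different cups and rays have different ends, cups do not cross, and no ray ends between the two ends of a cup. A cup is \emph{degenerate} if $y=y'$. Elements of the coset which are not ends are \emph{empty vertices}.

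A pair $(S,T)$ \emph{orients} $c$ if $T$ consists of one end of each cup, and $S$ consists of the other ends and the ends of the rays. Taking the right ends for $T$ gives the pair $(S_c,T_c)$. We put $L(c)=L(A(S_c,T_c))$.
\end{definition}

By bracket matching, the pairs $(S_c,T_c)$ are exactly the pairs in a single coset with $s_j\leq t_j$ for all $j>k$. Sorting the rows of a pair in a single coset gives such a pair. So every dominant tableau with entries in one coset comes from a unique $c$.

\begin{prop}\label{decomposition}
If $(S,T)$ is good, then $V(S,T)$ is irreducible. Otherwise its composition factors are the $L(c)$ such that $(S,T)$ orients $c$, each with multiplicity one.
\end{prop}
\begin{proof}
Consider parabolic category $\mathcal O$ for $\gl_m\times\gl_n\subset\gl_N$, with parabolic Verma modules $N(S,T)$ and their heads $K(S,T)$. By \cite[Thm.~E]{BK08}, the exact Whittaker functor sends $N(S,T)$ to $V(S,T)$. It sends $K(S,T)$ to $L(A(S,T))$ if $(S,T)$ is good or equals some $(S_c,T_c)$, and to zero otherwise. If $(S,T)$ is good, then $N(S,T)$ is irreducible by the linkage principle. Otherwise $[N(S,T):K(S_c,T_c)]$ is $1$ if $(S,T)$ orients $c$ and $0$ if not, by \cite[Thm.~5.2]{BS11a} and \cite[Thm.~1.1]{BS11b}.
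\end{proof}

\section{Quantized Gelfand--Tsetlin subalgebra and realisation theorem}
We now pass to the multiplicative case and identify $\coideal$ with a finite extension of $\cA_\times$.

\subsection{The operators}
Adjoin to $\F$ elements $d_1,\dots,d_m$ with
\begin{equation}\label{dj}
d_j^2=\Delta_j:=\prod_rw_{j,r}\Big/\prod_sw_{j-1,s},\qquad d_i\tau_{j,r}=q^{\delta_{i,j}-\delta_{i,j+1}}\tau_{j,r}d_i .
\end{equation}
This gives a field $\tilde\F$ of degree $2^m$ over $\F$ and a skew Laurent polynomial ring $\tilde\cD$. Let $\tilde\cA=\bigoplus_{\nu\in\{0,1\}^m}\cA_\times d^\nu$ be the subalgebra generated by $\cA_\times$ and the $d_j$.

\begin{notation}
Put $\sX_{j,r}=X_{j,r}w_{j,r}\inv d_{j+1}\inv$, $\sY_{j,r}=q^2Y_{j,r}w_{j,r}\inv d_j$ and $\sK_j=d_jd_{j+1}\inv$. For $s\in\Z$ let
\[
e_j^{(s)}=\sum_r\sX_{j,r}w_{j,r}^s,\qquad f_j^{(s)}=\sum_r\sY_{j,r}(q^{-2}w_{j,r})^s,\qquad h_j^{(s)}=\sum_rw_{j,r}^s .
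\]
Abbreviate $e_j=e_j^{(0)}$, $f_j=f_j^{(0)}$ and $h_j=h_j^{(1)}$. Set $b=h_1d_1\inv$ if $k=0$, and $b=e^+_{[1,k]}d_1\inv$ if $k\geq1$.
\end{notation}

\begin{thm}[Realisation]\label{realisation}
There is an isomorphism $\coideal\to\tilde\cA$ given, up to nonzero scalars, by
\[
\hat D_j\mapsto d_j,\quad B_0\mapsto b,\quad B_j\mapsto f_j\ \ (j\geq1),\quad E_j\mapsto e_j\ \ (j<k),\quad B_{k-j}\mapsto e_j\ \ (j>k).
\]
\end{thm}

For the proof we need some relations. Write $\CT_0$ and $\CT_\infty$ for the constant terms of the Laurent expansions at $z=0$ and $z=\infty$, and let
\[
\psi_j(z)=\frac{\Pi_{j+1}(z)\,\Pi_{j-1}(q^2z)}{\Pi_j(z)\,\Pi_j(q^2z)}.
\]

\begin{lem}\label{relations}
The $e_j$ satisfy the Serre relations, and so do the $f_j$. Moreover,
\begin{gather}
[h_j^{(s)},e_j]=(q^{2s}-1)e_j^{(s)},\qquad [h_j^{(s)},f_j]=(1-q^{2s})f_j^{(s)},\label{he}\\
e_j^{(1)}e_j=q^2e_je_j^{(1)},\qquad f_j^{(1)}f_j=q^{-2}f_jf_j^{(1)},\qquad [e_j,e_{j+1}^{(1)}]_q=[e_j^{(1)},e_{j+1}]_{q\inv},\label{ee}\\
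[e_i^{(s)},f_j^{(t)}]=\delta_{i,j}\,q(1-q^2)\,\sK_j\,(\CT_\infty-\CT_0)\big(z^{s+t}\psi_j(z)\big).\label{ef}
\end{gather}
\end{lem}
\begin{proof}
Formula \eqref{he} is immediate, and so is the commutativity of $\sX_{j,r}$ and $\sX_{i,s}$ for $|i-j|>1$. Move the shifts to the left and compare the factors that differ. For $r\neq r'$ and $i=j\pm1$ this gives
\begin{gather}
\sX_{j,r}\sX_{j,r'}(w_{j,r}-q^2w_{j,r'})=-\sX_{j,r'}\sX_{j,r}(w_{j,r'}-q^2w_{j,r}),\label{ex1}\\
\sX_{j,r}\sX_{i,s}=\sX_{i,s}\sX_{j,r}\,g(w_{j,r}),\qquad g(u)=\frac{q\inv u-qv}{u-v}.\label{ex2}
\end{gather}
Here $v=w_{i,s}$ if $i=j+1$, and $v=q^{-2}w_{i,s}$ if $i=j-1$. For a function $\phi(u,u')$ put
\[
\langle\phi\rangle=\sum_{r\neq r'}\sX_{j,r}\sX_{j,r'}\phi(w_{j,r},w_{j,r'})+\sum_r\sX_{j,r}^2\phi(q^2w_{j,r},w_{j,r}).
\]
By \eqref{ex1} this vanishes if $\phi$ is $u-q^2u'$ times a symmetric function. Taking $\phi=u-q^2u'$ gives the first relation in \eqref{ee}. By \eqref{ex2},
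\[
\Se(e_j,\sX_{i,s})=\sX_{i,s}\big\langle g(u)g(u')-[2]g(u)+1\big\rangle
=\sX_{i,s}\Big\langle\frac{(q^{-2}-1)\,v\,(u-q^2u')}{(u-v)(u'-v)}\Big\rangle=0 .
\]
This proves the Serre relations for the $e_j$. The last relation in \eqref{ee} follows from \eqref{ex2} and the identity $v(g(u)-q)=u(g(u)-q\inv)$. The $\sY_{j,r}$ satisfy \eqref{ex1} and \eqref{ex2} with $q$ replaced by $q\inv$ and the roles of $j+1$ and $j-1$ exchanged. This gives the claims on the $f_j$.

Next, $X_{j,r}Y_{j,s}=q^2Y_{j,s}X_{j,r}$ for $r\neq s$, and $X_{j,r}Y_{j+1,s}=q^{-2}Y_{j+1,s}X_{j,r}$. All other pairs $X_{j,r},Y_{i,s}$ with $(j,r)\neq(i,s)$ commute. The factors $d_i$ cancel these powers of $q$, so $[\sX_{j,r},\sY_{i,s}]=0$ for $(j,r)\neq(i,s)$. Finally, with $w=w_{j,r}$,
\[
\sY_{j,r}\sX_{j,r}=-q(1-q^2)\sK_j\Res_{z=w}\frac{\psi_j(z)}{z},\qquad
\sX_{j,r}\sY_{j,r}=q(1-q^2)\sK_j\Res_{z=q^{-2}w}\frac{\psi_j(z)}{z}.
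\]
These points are all the poles of $\psi_j$ in $\C^*$, so the residue theorem gives \eqref{ef}.
\end{proof}

We have $\psi_j(0)=(-1)^{p_{j+1}-p_j}\sK_j^{-2}$. At infinity, $\psi_j(z)=q^{-2p_j}z^{p_{j+1}-p_j}(1-H_jz\inv+\cdots)$ with $H_j=h_{j+1}-(1+q^{-2})h_j+q^{-2}h_{j-1}$. Hence
\begin{equation}\label{ef0}
[e_j,f_j]=q(1-q^2)\cdot\begin{cases}q^{-2p_j}\sK_j-\sK_j\inv&\text{if }j\neq k,\\ \sK_k\inv-q^{-2}\sK_kH_k&\text{if }j=k.\end{cases}
\end{equation}

\subsection{Proof of the realisation theorem}
\begin{proof}[Proof of Theorem~\ref{realisation}]
By Lemma~\ref{constants}, we get a homomorphism once the defining relations hold for some nonzero constants. The relations for conjugation by the $\hat D_j$ follow from \eqref{dj}. The others not involving $B_0$ follow from Lemma~\ref{relations} and \eqref{ef0}. We check those involving $B_0$.

\emph{The case $k=0$.} The element $b$ commutes with $e_j$ and $f_j$ for $j\geq2$. Put $\eta=w_{1,r}d_1\inv$. Then $b=\eta+\eta\inv$ and
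\begin{equation}\label{bX}
b\,\sX_{1,r}=\sX_{1,r}(q\eta+q\inv\eta\inv),\qquad b\,\sY_{1,r}=\sY_{1,r}(q\inv\eta+q\eta\inv).
\end{equation}
Both brackets $b'$ satisfy $(b'-qb)(b'-q\inv b)=-(q-q\inv)^2$. This is \eqref{R3} with $\alpha_0=-(q-q\inv)^2$. Moreover, $[b,e_1]_{q\inv}\doteq e_1^{(1)}d_1\inv$ and $[b,f_1]_q\doteq f_1^{(1)}d_1\inv$. So $\Se(e_1,b)=[[b,e_1]_{q\inv},e_1]_q$ and $\Se(f_1,b)=[[b,f_1]_q,f_1]_{q\inv}$ vanish by \eqref{ee}.

For $k\geq1$ put $\omega=d_1\sK_k$, which corresponds to $\Omega$.

\emph{The case $k=1$.} Here $b=e_1d_1\inv$, so its relations with $e_j$ and $f_j$ for $j\geq2$ are clear. Since $w_{1,1}=d_1^2$, we have
\[
\phi:=f_1b=q\,\Pi_2(d_1^2)\,d_1^{-4}d_2\inv=q(\omega-\omega\inv)+y\,d_2\inv+y'd_1^{-2}d_2\inv,
\]
where $y,y'$ only involve the second row. The element $b$ is invertible in $\tilde\cD$. The map $\vartheta(x)=bxb\inv$ multiplies $\omega$ by $q^{-3}$, and the last two summands by $q\inv$ and $q$. Therefore $(\vartheta-[2]+\vartheta\inv)\phi=\gamma(\omega-\omega\inv)$ with $\gamma=q[2](q-q\inv)^2\neq0$. Now \eqref{R4} and \eqref{R5} follow from
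\[
\Se(f_1,b)=\big((\vartheta-[2]+\vartheta\inv)\phi\big)f_1,\qquad \Se(b,f_1)=\big(\vartheta(\vartheta-[2]+\vartheta\inv)\phi\big)b .
\]

\emph{The case $k\geq2$.} Let $x=e^+_{[1,k]}$ and $y=e^+_{[2,k]}$. The Serre relations imply the usual relations between root vectors of type A:
\begin{gather*}
e_1x=q\inv xe_1,\qquad xy=q\inv yx,\qquad \Se(x,e_{k+1})=\Se(e_{k+1},x)=0,\\
[e_j,x]=0\quad\text{for }1<j<k\text{ and for }j>k+1.
\end{gather*}
They give all the required relations between $b=xd_1\inv$ and the $e_j$. Clearly $b$ commutes with $f_j$ for $j>k$. For $j\leq k$ we get $[x,f_j]$ by replacing $e_j$ with $[e_j,f_j]$ in the nested bracket. This bracket may be reassociated, since non-adjacent entries commute. As $[e_{j-1},\sK_j]_q=[\sK_j\inv,e_{j+1}]_q=0$, we obtain $[b,f_j]=0$ for $1<j<k$. In the same way,
\begin{equation}\label{strip}
[e^+_{[j,k]},f_j]\doteq e^+_{[j+1,k]}\sK_j\qquad(j<k).
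\end{equation}
Hence $u:=[b,f_1]_q=q[x,f_1]d_1\inv\doteq yd_2\inv$. It follows that $\Se(b,f_1)=[b,u]_{q\inv}=0$ and $\Se(f_1,b)=[u,f_1]_{q\inv}=0$.

By \eqref{he} we have $[e_{k-1},\sK_kH_k]_q=q\sK_k[e_{k-1},H_k]\doteq e_{k-1}^{(1)}\sK_k$. Also $[e_{k-1},\sK_k\inv]_q\doteq e_{k-1}\sK_k\inv$. Repeated use of \eqref{ee}, together with $e_1^{(1)}=e_1d_1^2$, gives
\[
[e_1,\dots[e_{k-2},e_{k-1}^{(1)}]_q\dots]_q=e^-_{[1,k-1]}d_1^2 .
\]
So \eqref{ef0} yields $[b,f_k]\doteq e^-_{[1,k-1]}\omega+e^+_{[1,k-1]}\omega\inv$, which is \eqref{R6}.

\emph{Surjectivity.} The image contains all $d_j^{\pm1}$, $f_j$ and $e_j$, where we use \eqref{strip} for $e_k$. We show by induction on $j$ that it contains the coefficients of $\Pi_j$. Since $\prod_rw_{j,r}=(d_1\cdots d_j)^2$, it then contains all symmetric Laurent polynomials in the $j$th row. For $j=1$ use $d_1^2$, and $h_1=bd_1$ if $k=0$.

Assume the claim up to $j<m$. By \eqref{he} the image contains all $e_j^{(s)}$ and $f_j^{(s)}$. It contains $\psi_j(0)$. By \eqref{ef} with $s+t\geq0$ it thus contains all coefficients of the expansion of $\psi_j$ at infinity, the coefficient of $z$ being a scalar. Solving for $\Pi_{j+1}$ completes the induction. Along the way we have obtained all generators of $\tilde\cA$.

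\emph{Injectivity.} Let $R=a_1+\dots+a_{m-1}=\binom m2+\binom n2$ be the number of shifts. Let $V\subset\tilde\cA$ be spanned by $1$, the $R+N$ elementary symmetric polynomials in the rows, and the $e_j^{(s)}$ with $0\leq s<a_j$. By the Vandermonde determinant, $V\tilde\F=\tilde\F+\sum\tau_{j,r}\tilde\F$. This is an $\tilde\F$-bimodule, so $V^p\tilde\F=(V\tilde\F)^p$. Hence $V^p$ contains $\binom{p+R}{R}$ elements which are right linearly independent over $\tilde\F$. Multiplying them by monomials in the elementary symmetric polynomials gives
\[
\dim V^{2p}\geq\binom{p+R}{R}\binom{p+R+N}{R+N}.
\]
So $\tilde\cA$ has Gelfand--Kirillov dimension at least $2R+N=m^2+n^2$. A proper quotient of a domain of finite Gelfand--Kirillov dimension has smaller dimension \cite[Prop.~3.15]{KL00}. By Lemma~\ref{constants} the kernel is zero.
\end{proof}

From now on we identify $\coideal=\tilde\cA$. Gelfand--Tsetlin modules, weights and maximal vectors for $\coideal$ are defined by restriction to $\cA_\times$.

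\begin{rem}
The algebra $\Gamma$ commutes with the $\hat D_j$. So $\GT(\coideal)$ contains every module that is a direct sum of finite dimensional simultaneous eigenspaces for the $\hat D_j$.
\end{rem}

\section{Verma modules and the equivalence of categories}\label{S:Verma}
We next show that $\cA_+$ and $\cA_\times$ have the same completion.

\subsection{Completions}
Let $\cA$ be either of the two algebras. For $\xi\in\Xi$ let $\Lambda_\xi$ be the completed local ring and $\cF_\xi$ its fraction field. Then $\cD$ acts on $\cF=\bigoplus_\xi\cF_\xi$. Functions act by multiplication, and $\tau_{j,r}$ substitutes $\sigma\inv(w_{j,r})$ for $w_{j,r}$. Thus $\tau^\mu$ maps $\cF_\xi$ to $\cF_{\mu\xi}$ for a point $\mu\xi$, and these points are distinct for distinct $\mu$.

Let $\Gamma_\chi$ be the completion of $\Gamma$ at a weight $\chi$. Then $\Lambda_\chi:=\Lambda\otimes_\Gamma\Gamma_\chi=\prod_{\xi\in\chi}\Lambda_\xi$ and $\Gamma_\chi=\Lambda_\chi^G$. We let $\Lambda_\chi$ act by multiplication on $\cF_\xi$ for $\xi\in\chi$, and by zero on the other summands. Its unit is denoted $1_\chi$. Put
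\[
\hat\cA=\bigoplus_\chi\cA\Gamma_\chi\subset\operatorname{End}(\cF).
\]
A family $(\varphi_r)_{1\leq r\leq a_j}$ in $\Lambda_\chi$ is \emph{equivariant} if $G$ permutes it in the same way as the $w_{j,r}$.

\begin{lem}\label{completion}
The space $\hat\cA$ is a (non-unital) algebra. It is generated by the $\Gamma_\chi$ and the operators
\begin{equation}\label{hatgens}
\sum_rX_{j,r}\varphi_r,\qquad \sum_rY_{j,r}\varphi_r,\qquad(\varphi_r)\text{ equivariant}.
\end{equation}
Gelfand--Tsetlin modules for $\cA$ are the same as $\hat\cA$-modules $M=\bigoplus_\chi1_\chi M$ in which each vector of $1_\chi M$ is killed by a power of $\mathfrak m_\chi$.
\end{lem}
\begin{proof}
By flatness, $\cA\otimes_\Gamma\Gamma_\chi$ embeds into $\cD\otimes_\Gamma\Gamma_\chi\subset\bigoplus_\mu\tau^\mu\prod_{\xi\in\chi}\cF_\xi$. The latter embeds into $\operatorname{End}(\cF)$, because the points $\mu\xi$ are distinct. Hence
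\begin{equation}\label{flat}
\cA\Gamma_\chi=\cA\otimes_\Gamma\Gamma_\chi .
\end{equation}
Take $\mathcal Q$ as in \eqref{Q} and let $\mathcal P=\cA\cap\mathcal Q$. The spaces $\mathcal P\Gamma_\chi$ exhaust $\cA\Gamma_\chi$. We have $\mathcal Q\Gamma_\chi=\bigoplus_{\mu,\xi}\tau^\mu h\inv\Lambda_\xi$, and on each summand left multiplication by $\Lambda_{\mu\xi}$ amounts to right multiplication by $\Lambda_\xi$. Let $\Sigma$ be the finite set of weights of the points $\mu\xi$, and let $I=\prod_{\chi'\in\Sigma}\mathfrak m_{\chi'}$. Then the left $I$-adic and the right $\mathfrak m_\chi$-adic topologies on $\mathcal Q\Gamma_\chi$ agree.

By the Artin--Rees lemma, the right submodule $\mathcal P\Gamma_\chi$ is closed and inherits its own $\mathfrak m_\chi$-adic topology. It is stable under left multiplication by $\Gamma$, which is dense in $\prod_{\chi'\in\Sigma}\Gamma_{\chi'}$. So it is stable under every $\Gamma_{\chi'}$. Thus $\hat\cA=\bigoplus1_{\chi'}\hat\cA1_\chi$ is an algebra.

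Inserting idempotents into words, we see that $\hat\cA$ is generated by the spaces $\Gamma_\chi$ and $a\Gamma_\chi$, where $a$ is a raising or lowering operator. Let $H\subset G$ be the stabiliser of $w_{j,1}$. Equivariant families correspond to elements $\varphi_1\in\Lambda_\chi^H=\Lambda^H\otimes_\Gamma\Gamma_\chi=\sum_tw_{j,1}^t\Gamma_\chi$. This gives \eqref{hatgens}.

Let $M$ be a Gelfand--Tsetlin module and $v\in M_\chi$. By \eqref{flat}, $a\varphi\mapsto a(\varphi v)$ is a well-defined $\cA$-linear map $\cA\Gamma_\chi\to M$. Its restriction to $\mathcal P\Gamma_\chi$ has open kernel, so it also commutes with every $\Gamma_{\chi'}$. This makes $M$ an $\hat\cA$-module. The inverse construction is $av=(a1_\chi)v$ for $v\in1_\chi M$.
\end{proof}

\subsection{The equivalence}
\begin{notation}
Fix a bijection $\lg\colon\C^*\to\C$ with $\lg(q^2z)=\lg(z)+1$. It exists since both sides are free $\Z$-sets with continuum many orbits. We use $\lg$ to identify multiplicative weights with additive ones. Fix also a square root $\sqrt z$ of each $z\in\C^*$, such that $\sqrt{q^2z}=q\sqrt z$.
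\end{notation}

\begin{thm}[Equivalence]\label{equivalence}
There is a decomposition $\GT(\coideal)=\bigoplus_{\epsilon\in\{\pm1\}^m}\GT_\epsilon(\coideal)$, and for each $\epsilon$ an equivalence
\[
\GT_\epsilon(\coideal)\cong\GT(W).
\]
It is the identity on underlying vector spaces, and it preserves the spaces $M_\chi$, weight vectors and maximal vectors.
\end{thm}
\begin{proof}
Let $M\in\GT(\cA_\times)$. On the generalised $z$-eigenspace of $\Delta_j$ define $\sqrt{\Delta_j}=\sqrt z\,(\Delta_j/z)^{1/2}$ by the binomial series. If $\Delta_ja=q^{2t}a\Delta_j$, then $\sqrt{\Delta_j}\,a=q^ta\sqrt{\Delta_j}$. So $\sqrt{\Delta_j}$ has the same square and the same commutation relations with $\cA_\times$ as $d_j$. Extending the action to $\tilde\cA$ therefore amounts to choosing commuting $\cA_\times$-linear involutions $d_j/\sqrt{\Delta_j}$. Their simultaneous eigenspaces give the decomposition, with $\GT_\epsilon(\coideal)\cong\GT(\cA_\times)$.

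For a multiplicative point $\xi$, identify the additive ring $\Lambda_{\lg\xi}$ with $\Lambda_\xi$ by
\[
w_{j,r}\longmapsto\lg(\xi_{j,r})+\log(w_{j,r}/\xi_{j,r}),
\]
where $\log$ is the formal power series at $1$. This identifies the two spaces $\cF$, compatibly with $G$ and with the shifts. It sends each difference $w_{j,r}-w_{i,s}$ to a unit times $w_{j,r}-w_{i,s}$. Indeed, if $\xi_{j,r}\neq\xi_{i,s}$, then both are units, as $\lg$ is injective. Otherwise the image is $\log(w_{j,r}/w_{i,s})$.

Hence the additive $X_{j,r}1_\chi$ becomes the multiplicative $X_{j,r}u_r$ for an equivariant family of units $u_r\in\Lambda_\chi$. The same holds for $Y_{j,r}$. So both sets of operators in \eqref{hatgens} are matched, and $\hat\cA_+\cong\hat\cA_\times$. Now apply Lemma~\ref{completion} and Theorem~\ref{FMO}. Weight vectors and maximal vectors are preserved, since they are characterised by the maximal ideals of the $\Gamma_\chi$ and by the first set in \eqref{hatgens}.
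\end{proof}

\subsection{Verma modules}
We fix $\epsilon$ and omit it from the notation.

\begin{definition}
For a tableau $A$, the \emph{Verma module} $\verma(A)$ is the $\coideal$-module generated by a vector $v$ with relations $\mathfrak m_{\chi_A}v=0$, $d_jv=\epsilon_j\sqrt{\Delta_j(\chi_A)}\,v$ and $e_jv=0$ for all $j$.
\end{definition}

\begin{thm}[Kazhdan--Lusztig formula]\label{KL}
The module $\verma(A)$ has finite length and a unique irreducible quotient $\irr(A)$. Every irreducible module in $\GT_\epsilon(\coideal)$ with a maximal vector is of this form. For all tableaux $A$ and $B$,
\[
[\verma(A):\irr(B)]=[M_{\gl}(\rho(A)):L_{\gl}(\rho(B))].
\]
The finite dimensional irreducible modules in $\GT_\epsilon(\coideal)$ are the $\irr(A)$ with $A$ dominant.
\end{thm}
\begin{proof}
By \eqref{he}, a weight vector killed by all $e_j$ is maximal. So $\verma(A)$ is the universal object of $\GT_\epsilon(\coideal)$ generated by a maximal vector of weight $\chi_A$. It corresponds to $M(A)$ under Theorem~\ref{equivalence}, and Theorem~\ref{Wverma} applies.
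\end{proof}

The last assertion is a form of the classification in \cite{HW26}. The character of $\verma(A)$ equals that of $M(A)$, which is computed in \cite[\S6.2]{BK08}. Thus Theorem~\ref{KL} determines the character of every $\irr(A)$.

\begin{eg}
Let $m=n=2$, $A=(\{3,4\},\{1,2\})$ and $B=(\{1,3\},\{2,4\})$. Then $[\verma(A):\irr(B)]=P_{2143,4231}(1)=2$. In contrast, Verma modules for $\gl_2\times\gl_2$ are multiplicity free.
\end{eg}

\section{Finite dimensional irreducible modules}
We now compute all weight multiplicities of the finite dimensional irreducible modules. Write $\irr(c)=\irr(A(S_c,T_c))$. When working in one coset of $\Z$, we identify it with $\Z$ by a translation.

\subsection{Characters}
Let $\chi$ be a weight with integer entries, and put $\chi_0=\emptyset$. For $1\leq j\leq m$ consider a horizontal \emph{strip}. Mark an \emph{upper point} at position $y$ for each $y\in\chi_j$, and a \emph{lower point} at position $y-\frac12$ for each $y\in\chi_{j-1}$. Counting with multiplicities, set for an unmarked position $t$
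\[
\hgt_j(t)=\#\{\text{upper points}>t\}-\#\{\text{lower points}>t\}.
\]
This is $0$ far to the right and $p_j$ far to the left. We call $\chi$ \emph{admissible} if all $\hgt_j$ take values in $\{0,1,2\}$. Then each point is \emph{simple} or \emph{double}.

\begin{definition}
Let $\chi$ be admissible. For each maximal interval on which $\hgt_j=1$, draw an \emph{arc} in the $j$th strip joining its ends. Each simple point of the strip is the end of exactly one arc, and for $j\leq k$ one arc ends at $-\infty$. Stack the strips, gluing the upper point $y$ of each strip to the lower point $y-\frac12$ of the next. The result is a planar tangle. Let $o(\chi)$ be its number of circles.

Suppose no line of the tangle has both ends at $-\infty$. Then the lines define a cup diagram $c(\chi)$ with ends $\chi_m$. Lines to $-\infty$ are its rays, and double points of $\chi_m$ are its degenerate cups. For all other weights $c(\chi)$ is undefined.
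\end{definition}

\begin{thm}[Character formula]\label{characters}\leavevmode
\begin{enumerate}
\item If $(S,T)$ is good, then $\irr(A(S,T))$ has a basis of weight vectors of distinct weights, indexed by the pairs of Gelfand--Tsetlin patterns with top rows $S$ and $T$.
\item For a cup diagram $c$, we have $\dim\irr(c)_\chi=2^{o(\chi)}$ if $c(\chi)=c$, and $\irr(c)_\chi=0$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{equivalence} we may work with $W$. If $(S,T)$ is good, then $\chi$ determines $(P,Q)$ in \eqref{standardchar}. So (1) follows from Proposition~\ref{decomposition}.

Now let $S,T\subset\Z$. We count the splittings $\chi=P\sqcup Q$ in \eqref{standardchar}. Define $\hgt_j^P$ and $\hgt_j^Q$ as above, so that their sum is $\hgt_j$. Then $P$ and $Q$ are patterns exactly if these functions take values in $\{0,1\}$ and $\hgt_j^P=1$ far to the left. So $\chi$ must be admissible, and each double point belongs to both $P$ and $Q$. It remains to colour the simple points by $P$ or $Q$.

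Read a strip from the right. Outside the arcs, $(\hgt_j^P,\hgt_j^Q)$ has to be $(0,0)$ or $(1,1)$. Either colour of the right end of an arc leads to $(1,0)$ or $(0,1)$. The left end restores equality exactly if the following holds: the two ends have the same colour if one is upper and one is lower, and different colours otherwise. For an unbounded arc the condition is the same, with $-\infty$ regarded as a lower point of colour $P$.

Read $P$ as ``down'' and $Q$ as ``up''. Then the splittings are the orientations of the tangle in which all unbounded arcs point towards $-\infty$ and the downward ends at the top form $S\setminus T$. Each circle can be oriented freely. Hence
\[
\dim V(S,T)_\chi=\begin{cases}2^{o(\chi)}&\text{if $c(\chi)$ is defined and $(S,T)$ orients it},\\0&\text{otherwise.}\end{cases}
\]
By Proposition~\ref{decomposition}, the true and the asserted values of $\dim L(c)_\chi$ thus have the same sum over all $c$ oriented by a given pair. If $(S_{c'},T_{c'})$ orients $c\neq c'$, then the sum of $T_c$ exceeds that of $T_{c'}$. There are only finitely many diagrams with given ends. So these equations contain a unitriangular system, and (2) follows.
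\end{proof}

\begin{eg}\label{six}
Let $m=n=3$. The five cup diagrams with ends $1,\dots,6$ and the dimensions of their modules are
\[
\begin{array}{c|c|c|c|c}
(12)(34)(56)&(14)(23)(56)&(12)(36)(45)&(16)(23)(45)&(16)(25)(34)\\\hline
35&10&10&8&1
\end{array}
\]
The pair $(\{1,3,5\},\{2,4,6\})$ orients all of them, and the dimensions add up to $8\cdot8$.
\end{eg}

\subsection{Weight modules}
\begin{definition}
A cup diagram is \emph{split} if some empty vertex or nondegenerate cup lies entirely to the right of one cup and entirely to the left of another. These two cups may be degenerate.
\end{definition}

In Example~\ref{six} only the first diagram is split.

\begin{thm}[Weight modules]\label{weightmodules}
For a cup diagram $c$ the following are equivalent.
\begin{enumerate}
\item The module $\irr(c)$ is a weight module.
\item All weight multiplicities of $\irr(c)$ are at most one.
\item The diagram $c$ is not split.
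\end{enumerate}
\end{thm}

We first give a local obstruction to being a weight module.

\begin{lem}\label{Jordan}
Let $M\in\GT(W)$ with $M_\chi\neq0$, and let $i<m$. Assume that $x$ and $x+1$ each occur exactly once in $\chi_i$, that $x\notin\chi_{i+1}$ and that $x+1\notin\chi_{i-1}$. Then $M$ is not a weight module.
\end{lem}
\begin{proof}
Let $\chi'$ arise from $\chi$ by replacing $x+1\in\chi_i$ with $x$. Put $u=1_\chi(\sum_tX_{i,t})1_{\chi'}(\sum_tY_{i,t})1_\chi\in\hat\cA_+$. For $\xi\in\chi$ let $r,s$ be the indices with $\xi_{i,r}=x$ and $\xi_{i,s}=x+1$. Define $\varphi,\varphi'$ in the maximal ideal of $\Gamma_\chi$ by $\varphi=w_{i,r}-x$ and $\varphi'=w_{i,s}-x-1$ at $\xi$. On $\cF_\xi$ we have $u=(X_{i,r}+X_{i,s})Y_{i,s}$ and $\varphi X_{i,r}Y_{i,s}=X_{i,r}Y_{i,s}\varphi'$. Hence
\[
\varphi u-u\varphi'=X_{i,s}Y_{i,s}(\varphi-\varphi')
=\frac{\Pi_{i+1}(w_{i,s}-1)\,\Pi_{i-1}(w_{i,s})\,(w_{i,r}-w_{i,s}+1)}{\prod_{t\neq s}(w_{i,s}-1-w_{i,t})(w_{i,s}-w_{i,t})}.
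\]
By our assumptions this is a unit of $\Gamma_\chi$. So $\varphi$ and $\varphi'$ cannot both vanish on $M_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weightmodules}]
Clearly (2) implies (1). For a weight with $c(\chi)=c$ and $k\leq j\leq m$, let $c_j$ be the cup diagram formed by the first $j$ strips. It has ends $\chi_j$, with $j-k$ cups and $k$ rays.

Consider a strip with $j>k$. A \emph{rise} is an arc with two upper ends or a double upper point. A \emph{fall} is an arc with two lower ends or a double lower point. The other arcs are \emph{through arcs}. All of these occupy disjoint intervals. Read from the right, $\hgt_j$ goes from $0$ to $2$ at a rise and from $2$ to $0$ at a fall. So rises and falls alternate, starting and ending with a rise. Each rise is a cup of $c_j$.

\emph{(3) implies (2).} By Theorem~\ref{characters} we must show $o(\chi)=0$. For $j\leq k$, the $j$ points of $\chi_j$ lie on the $j$ lines coming from $-\infty$ in the first $j$ strips. So the first $k$ strips contain no circle. Now let $j>k$ and assume that $c_j$ is not split. It suffices to show that no circle closes in the $j$th strip and that $c_{j-1}$ is not split.

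An arc with two lower ends would pass over an integer position. This would be an empty vertex of $c_j$ between two rises. So there is no such arc, no circle closes, and all simple lower points lie on through arcs.

Suppose $c_{j-1}$ has cups $\gamma_1$ and $\gamma_2$ to the left and right of an empty vertex or nondegenerate cup $\delta$. If $\gamma_1$ is nondegenerate, let $\gamma_1'$ be its continuation to a cup of $c_j$. Otherwise $\gamma_1$ is a fall, and we let $\gamma_1'$ be a rise to its left. Define $\gamma_2'$ symmetrically. There are three cases, and in each $c_j$ turns out to be split, a contradiction.
\begin{itemize}
\item If $\delta$ is a nondegenerate cup, its continuation lies between $\gamma_1'$ and $\gamma_2'$.
\item If $\delta=x$ is an empty vertex and $x-1,x\in\chi_j$, then no marked point lies between these two upper points. They form a nondegenerate rise between $\gamma_1'$ and $\gamma_2'$.
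\item Otherwise $\delta=x$ and some $x'\in\{x-1,x\}$ is empty in $c_j$. Then $\gamma_1'$ is to the left of $x'$, unless the through arc at the right end of $\gamma_1$ passes over $x'$. In that case the left end of this arc is lower, so $\hgt_j=0$ just to its left, and there is a rise further left. Either way $c_j$ has a cup to the left of $x'$. Symmetrically it has one to the right.
\end{itemize}

\emph{(1) implies (3).} Let $c$ be split. We construct, row by row from the top, a weight with $c(\chi)=c$ to which Lemma~\ref{Jordan} applies. Call a cup \emph{innermost} if no end lies strictly between its ends. To \emph{remove} such a cup, delete it and add $1$ to all ends to its left. Taking the old and new ends as consecutive rows gives an admissible strip. In it the deleted cup is a rise and all other arcs are through arcs. Thus every cup diagram comes from a weight: remove all cups, and finish with a Gelfand--Tsetlin pattern.

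Suppose two cups of $c$ are separated by a nondegenerate cup $\delta$. Remove the cups inside $\delta$ and then $\delta$ itself. Its right end becomes an empty vertex between the two cups. So in every case we reach a row $\chi_j$ whose diagram has an empty vertex $x$ and innermost cups $(z,z')$ and $(y,y')$ with $z'<x<y$.

Delete these two cups. Add $1$ to the ends smaller than $z$ and to the ends between $x$ and $y$. Then insert the cup $(x,x+1)$. Let $\chi_{j-1}$ be the ends of the resulting diagram. The $j$th strip is admissible. The two deleted cups are rises, the lower points $x\pm\frac12$ are joined, and all other arcs are through arcs. Obtain $\chi_{j-2}$ by removing the cup $(x,x+1)$, and complete the weight as above.

The inserted cup closes to a circle, so $c(\chi)=c$ and $\irr(c)_\chi\neq0$. The entries $x$ and $x+1$ are simple in $\chi_{j-1}$, while $x\notin\chi_j$ and $x+1\notin\chi_{j-2}$. By Lemma~\ref{Jordan}, $\irr(c)$ is not a weight module.
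\end{proof}

\section{Exceptional Verma modules}
We finish with the case $m=n=2$, in the normalisation of \cite{SW26}. We write $\mathsf e,\mathsf f,\hat D_1,\hat D_2$ for the generators called $B_1,B_{-1},\hat D_\diamondsuit,\hat D_1$ there. They satisfy $[\mathsf e,\mathsf f]=[\hat K_1;0]$, and $\alpha_0=1$. Let $\iota=\sqrt{-1}$. By \eqref{ef0} and \eqref{bX} we may take
\[
\hat D_1=d_1,\quad \hat D_2=q^2d_2,\quad \mathsf e=-\frac{e_1}{(q-q\inv)^2},\quad \mathsf f=f_1,\quad B_0=\frac{\iota\,b}{q-q\inv}.
\]
The Cartan subalgebra of \cite{SW26} is generated by the $\hat D_j^{\pm1}$, $B_0$ and $Z=[\mathsf e,[B_0,\mathsf f]_{q\inv}]_{q\inv}$. For $\kappa_1,\kappa_2\in\Z$, $\mu\in\C^*$ and $\zeta\in\C$, their Verma module $\verma=\verma(\kappa_1,\kappa_2,[\mu;0],\zeta)$ is the universal module generated by a vector $v$ with $\mathsf ev=0$, on which $\hat D_1,\hat D_2,B_0,Z$ act by $q^{\kappa_1},q^{\kappa_2},[\mu;0],\zeta$. It is \emph{exceptional} if $\mu\in\pm\iota q^{\Z}$, and \emph{good} otherwise. Put $\kappa=\kappa_1-\kappa_2$.

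\begin{lem}\label{dictionary}
Choose $\nu$ with $\zeta=[\nu;0]-q^{-\kappa}[\mu;0]$. Then $\verma\cong\verma(A)$ for a suitable $\epsilon$, where $A$ is obtained by applying $\lg$ to the rows
\[
\{s_1,t_1\}=\{-\iota\mu q^{\kappa_1},\ \iota\mu\inv q^{\kappa_1}\},\qquad
\{s_2,t_2\}=\{-\iota\nu q^{\kappa_2-2},\ \iota\nu\inv q^{\kappa_2-2}\}.
\]
A finite dimensional irreducible module is a weight module in the sense of \cite{SW26} if and only if it is one in our sense.
\end{lem}
\begin{proof}
By \eqref{bX} we have $[B_0,\mathsf f]_{q\inv}=\iota q^{-2}f_1^{(-1)}d_1$. So \eqref{ef} gives
\[
Z=\iota q^{-2}[\mathsf e,f_1^{(-1)}]d_1=-\frac{\iota}{q-q\inv}\,\sK_1d_1\psi_1'(0)\in\Gamma[d_1,d_2].
\]
On the generator of a module $\verma(A)$ with multiplicative rows $\{s_j,t_j\}$ we have $d_j^2=s_jt_j$ and $\psi_1(z)=(z-s_2)(z-t_2)/((q^2z-s_1)(q^2z-t_1))$. Hence $B_0$ and $Z$ act on it by
\[
B_0=\frac{\iota}{q-q\inv}\,\frac{s_1+t_1}{d_1},\qquad Z=\frac{\iota}{q-q\inv}\,\frac{s_2+t_2}{d_2}-\hat K_1\inv B_0 .
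\]
These equations determine $A$ from the four eigenvalues, and their solution is the stated one. The $\hat D_1$-eigenspace of $\verma$ containing $v$ is one dimensional by \cite[\S4.1]{SW26}, so $v$ is a maximal vector. The two universal properties now give the isomorphism.

The Cartan subalgebra lies in $\Gamma[d_1,d_2]$. It generates this algebra together with the symmetric functions in the second row, which are central. This proves the last claim.
\end{proof}

\begin{thm}[All irreducible quotients]\label{ranktwo}
Let $L$ be the irreducible quotient of $\verma$, and let
\[
J=\{i\in\Z\mid 0\leq i\leq\kappa,\ \ \zeta=[\mu;\kappa-2i]-q^{-\kappa}[\mu;0]\}.
\]
\begin{enumerate}
\item The module $L$ is finite dimensional if and only if $J\neq\emptyset$.
\item Let $i\in J$ minimise $\min(i,\kappa-i)$. Then $L$ has $U_q(\mathfrak{sl}_2)$-character $[i+1][\kappa-i+1]$.
\item For this $i$, the module $L$ fails to be a weight module exactly if $\mu=\pm\iota q^l$ with $l\in\Z$ and the intervals $[l-i,l]$ and $[i-\kappa,0]$ share at least two integers.
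\item There are no nonzero homomorphisms and no nonsplit extensions between a good and an exceptional Verma module, in either direction.
\end{enumerate}
\end{thm}
\begin{proof}
In Lemma~\ref{dictionary}, $\nu$ is unique up to $\nu\mapsto-\nu\inv$, which exchanges $s_2$ and $t_2$. We have $s_1/s_2=q^{2(i+1)}$ exactly if $\nu=\mu q^{\kappa-2i}$, and then $t_1/t_2=q^{2(\kappa-i+1)}$. So the elements $i\in J$ correspond to the pairs of columns with tableau $A$ whose first column has top entry $\lg s_1$. This gives (1) by Theorem~\ref{KL}.

The standard module for $i\in J$ has $L$ as a composition factor, and its character is $[i+1][\kappa-i+1]$ by \eqref{standardchar}. If it is reducible, then its columns orient two cup diagrams by Proposition~\ref{decomposition}. They are then $\{x_1,x_3\}$ and $\{x_2,x_4\}$ with $x_1<x_2<x_3<x_4$. The columns $\{x_1,x_4\}$ and $\{x_2,x_3\}$ have the same tableau and a smaller value of $\min(i,\kappa-i)$. This proves (2).

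We have $s_1/t_1=-\mu^2$. So $\verma$ is exceptional exactly if the two entries of $A_1$ lie in one coset of $\Z$. Good modules $L$ are weight modules by Theorem~\ref{characters}. Let $\mu=\pm\iota q^l$. Up to translation, the first rows of the weights of $L$ are the $\{y,y'\}$ with $y\in[l-i,l]$ and $y'\in[i-\kappa,0]$. One of them is repeated exactly if the intervals share two integers. So (3) follows from Theorem~\ref{weightmodules}.

Finally, the generators of $\coideal$ preserve the multiset $\chi_1$ modulo $\Z$. So $\GT(\coideal)$ decomposes according to it, and good and exceptional Verma modules lie in different summands. As $\GT(\coideal)$ is closed under extensions, this gives (4).
\end{proof}

\begin{rem}
Part (4) contains the conjecture in \cite[\S4.5]{SW26}. The conjecture in \cite[\S4.6]{SW26} concerns $\mu=\iota q^l$, where the equation defining $J$ reads $\zeta=\iota(q^{l-i}[\kappa-i]+q^{i-\kappa-l}[i])$. With the range $0\leq i\leq\kappa$ of the examples given there, its first half is (1). A criterion for finite dimensionality is also proved in \cite{HW26}, where this rank is analysed directly.

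The second half predicts the character $[i+1][\kappa-i+1]$ without specifying $i\in J$, and the minimality in (2) cannot be dropped. For $\kappa=2$, $l=1$ and $\zeta=\iota q\inv[2]$ we have $J=\{1,2\}$. Here $\dim L=3$, whereas $i=1$ would predict $4$.
\end{rem}

\end{document}
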